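\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Trapping a vortex without a hole]{Trapping a vortex without a hole: stable Ginzburg--Landau states on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple connectivity is shown not to prevent stable vortices in two-dimensional Ginzburg--Landau systems with Neumann boundary condition, constant coefficients and no magnetic field. For the potential $(1-|u|^2)^2+p(1-|u|^{2p})^2$ with $p$ large, there are smooth simply connected planar domains carrying local minimizers of the energy with arbitrarily many vortices of prescribed signs.

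For the classical quartic potential, a stable vortex exists on a simply connected flat surface, that is, on a plane region which is allowed to overlap itself. The case of the quartic potential on a region without overlaps remains open.
\end{abstract}

\maketitle

\section{\bf Introduction}

The Neumann problem for the Ginzburg--Landau equation on a smooth bounded domain $\Omega\subset\R^2$ is
\begin{equation}\label{GL}
\begin{split}
\Delta u & = F'(|u|^2)\,u \quad \text{in $\Omega$,}\\
\frac{\partial u}{\partial\nu} & = 0 \qquad\qquad\ \, \text{on $\partial\Omega$,}
\end{split}
\end{equation}
where $u$ is complex valued. Its solutions are the critical points of
\[
E[u]=\int_\Omega \big(|\nabla u|^2+F(|u|^2)\big)\,dx .
\]
The potential $F(|u|^2)$ has the familiar ``Mexican hat'' shape, the classical choice being the quartic $F(s)=(1-s)^2/2\varepsilon^2$. The global minimizers are the constants of modulus $1$. Which domains carry other stable solutions?

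Convex domains do not. Jimbo and Morita \cite{JM94} and Lopes \cite{L96} proved this for gradient systems, extending the scalar theorem of Casten and Holland \cite{CH78} and Matano \cite{M79}. Domains with a hole do, when $\varepsilon$ is small, because the phase can wind around the hole; see Jimbo, Morita and Zhai \cite{JMZ95} and Rubinstein and Sternberg \cite{RS96}. In three dimensions the hole is unnecessary. Stable solutions on contractible domains were found by Dancer \cite{D96} and Jimbo and Morita \cite{JM96}, and stable vortex lines by Montero, Sternberg and Ziemer \cite{MSZ04}.

These results raise a question that goes back to the 1990s:
\begin{quote}
\emph{In two dimensions, does simple connectivity force every stable solution to be constant?}
\end{quote}
The evidence has favored a positive answer. Serfaty \cite{S05} proved it for the quartic potential when $\varepsilon$ is small and the energy is $O(|\log\varepsilon|)$, by showing that stability passes to the renormalized energy of the limiting point vortices, which has no stable configurations. Chen \cite{C13} obtained related instability results on closed simply connected surfaces. A vortex can be pinned in a disk by a variable coefficient \cite{JM99}, but to our knowledge no example was known, for any potential of Mexican hat shape, in which the shape of a simply connected planar domain does the pinning.

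We show that the answer is negative, in two ways. Theorem~\ref{planar} produces stable vortices on smooth simply connected planar domains, for an explicit family of polynomial potentials. Theorem~\ref{flat} keeps the quartic potential, and produces a stable vortex on a flat disk that is immersed in the plane rather than embedded. We do not settle the narrowest form of the question, in which the potential is quartic \emph{and} the domain is embedded. The two theorems show that a positive answer in that case would have to depend both on the particular potential and on the absence of overlaps.

The mechanism is conformal. Among degree one maps that have modulus $1$ on the boundary, the Dirichlet integral is minimized by the Riemann maps onto the unit disk, and it cannot distinguish between them. When the potential is weak, the vortex therefore goes to wherever the potential energy of the Riemann map is least. After transplanting to the disk, that energy is a weighted mean of the area factor $|f'|^2$, and we find a domain with three lobes on which it has a strict local minimum. The Neumann problem, of course, does not prescribe the modulus on the boundary. We impose it approximately by attaching many small teeth, on which the potential holds $|u|$ close to $1$.

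\section{\bf Notation and main results}

Say that $F$ is of \emph{Ginzburg--Landau type} if it is a polynomial with
\[
F(1)=0,\qquad F''(1)>0,\qquad F'<0 \text{ on $[0,1)$},\qquad F'>0 \text{ on $(1,\infty)$}.
\]
The only critical points of $u\mapsto F(|u|^2)$ are then a nondegenerate maximum at the origin and a nondegenerate circle of minima.

Call $u\in H^1(\Omega;\C)$ \emph{stable} if $E[w]\geq E[u]$ for all $w\in H^1(\Omega;\C)$ sufficiently close to $u$ in $L^2$. A stable map is a smooth solution of \eqref{GL} and has nonnegative second variation, which is the weaker notion of stability used in the nonexistence theorems above. A \emph{smooth Jordan domain} is the interior of a $C^\infty$ Jordan curve.

On such a domain every nonconstant solution vanishes somewhere in $\overline\Omega$. Otherwise $u=\rho e^{i\phi}$ with $\phi$ single valued and $\operatorname{div}(\rho^2\nabla\phi)=0$, so that $\phi$ is constant; and then $\rho\leq 1$ is superharmonic with vanishing normal derivative, and is constant too. Thus a stable pattern cannot be built by placing two different constants in the ends of a dumbbell, as in the scalar theory. One has to stabilize a zero.

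\subsection*{Planar domains}
For each integer $p\geq1$, the polynomial
\[
F_p(s)=(1-s)^2+p\,(1-s^p)^2
\]
is of Ginzburg--Landau type. The case $p=1$ gives the quartic potential.

\begin{thmx}[stable vortices on simply connected planar domains]\label{planar}
There exists $p_0$ with the following property. For all integers $p\geq p_0$ and $n\geq 1$ there is a smooth Jordan domain $\Omega$, containing disjoint closed Jordan regions $K_1,\dots,K_n$, such that for every choice of signs $d_1,\dots,d_n\in\{\pm1\}$, problem \eqref{GL} with $F=F_p$ has a stable solution that is nonzero on $\partial K_k$ and has winding number $d_k$ there, for $k=1,\dots,n$.
\end{thmx}

The winding numbers force a zero in each $K_k$. They also show that the $2^n$ solutions are distinct, even up to multiplication by constants.

The trap can be attached to any domain. In particular, the theorem for convex domains does not survive a small localized change of the boundary.

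\begin{corx}[a local change of the boundary suffices]\label{local}
Let $p\geq p_0$, let $\Omega_0$ be a smooth Jordan domain, and let $U$ be an open set meeting $\partial\Omega_0$. For each sufficiently small $\varepsilon>0$ there is a smooth Jordan domain $\Omega$, with $\Omega_0\subset\Omega\subset\Omega_0\cup U$, on which problem \eqref{GL} with $F=\varepsilon^{-2}F_p$ has a nonconstant stable solution.
\end{corx}

\subsection*{The quartic potential}
Write $\D$ for the unit disk. A \emph{flat disk} is $\overline\D$ with a metric $|g'(z)|^2|dz|^2$, where $g$ is holomorphic in $\D$ and smooth on $\overline\D$, and $g'$ does not vanish on $\overline\D$. It is locally isometric to the plane, by means of $g$. When $g$ is injective on $\overline\D$ it is the closure of a smooth Jordan domain.

\begin{thmx}[a stable vortex for the quartic potential on a flat disk]\label{flat}
There is a flat disk on which the classical Ginzburg--Landau energy
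\[
\int_\D\Big(|\nabla u|^2+\frac12(1-|u|^2)^2\,|g'|^2\Big)dx
\]
has a stable critical point with winding number $1$ along some Jordan curve in $\D$.
\end{thmx}

\section{\bf Open problems and conjectures}

The two theorems hold the modulus near $1$ on the teeth by different means. In Theorem~\ref{flat} the teeth have very large area and lie on top of one another. In Theorem~\ref{planar} they are small, and the potential drops steeply just before $|u|=1$. Such a drop is impossible when $F$ is convex as a function of $s=|u|^2$, as it is in the quartic case. We expect that with both devices excluded, the traditional answer is correct.

\begin{conjecture}[convex potential on an embedded domain]\label{conj}
If $F$ is of Ginzburg--Landau type and is convex on $[0,1]$, then every stable solution of \eqref{GL} on a smooth Jordan domain is constant.
\end{conjecture}

Theorem~\ref{planar} shows that convexity cannot be dropped from the conjecture. Theorem~\ref{flat} shows that it cannot be proved by an argument which uses only the local geometry of the plane and the topology of the domain.

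Our teeth are wider than their necks. Can a star-shaped planar domain carry a stable vortex, for some potential of Ginzburg--Landau type? Also, the number $p_0$ comes from a compactness argument, and it would be interesting to know the smallest $p$ for which $F_p$ admits a stable vortex on a Jordan domain.

\section{\bf The potential energy of M\"obius maps}\label{mobius}

Suppose $f$ is univalent on a neighborhood of $\overline\D$, and put $m=|f'|^2$. If $v=u\circ f$, then conformal invariance of the Dirichlet integral gives
\[
\int_{f(\D)}\big(|\nabla u|^2+\eta(1-|u|^2)^2\big)dx
=\int_\D|\nabla v|^2\,dx+\eta\,\Psi[v]=:J_\eta[v],
\]
where
\[
\Psi[v]=\int_\D(1-|v|^2)^2\,m\,dx .
\]
We first study $\Psi$ on the M\"obius maps $M_a(z)=(z-a)/(1-\overline a z)$, $a\in\D$, by expressing a radially weighted mean of $|f'|^2$ through the Taylor coefficients of $f$. That technique is Szeg\H{o}'s \cite{S54}; Freitas and Laugesen \cite{FL20} apply it to weights that are not monotonic, as ours is not.

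\begin{lemma}[M\"obius trap]\label{trap}
The map $f$ can be chosen so that $a\mapsto\Psi[M_a]$ has a strict local minimum at $a=0$.
\end{lemma}

\begin{proof}
The cube root transform of the Koebe function,
\[
k(z)=\frac{z}{(1-z^3)^{2/3}}=\sum_{j=0}^\infty b_jz^{3j+1},\qquad b_0=1,\quad b_{j+1}=\frac{j+2/3}{j+1}\,b_j,
\]
maps $\D$ univalently onto the plane with three radial slits removed. Take $f(z)=k(\varrho z)$, with $\varrho\in(0,1)$ to be chosen. Writing $r=|z|$, we have
\[
(1-|M_a|^2)^2=(1-|a|^2)^2(1-r^2)^2\,|1-\overline az|^{-4}
\]
and
\[
|1-\overline az|^{-4}=1+4\Re(\overline az)+6\Re(\overline a^2z^2)+4|a|^2r^2+O(|a|^3).
\]
The terms containing $z$ and $z^2$ integrate to zero, since $m$ is invariant under rotation by $2\pi/3$. Hence $\Psi[M_a]=\Psi[M_0]+c|a|^2+O(|a|^3)$, where
\[
c=\int_\D(4r^2-2)(1-r^2)^2\,|f'|^2\,dx .
\]
Substitute the power series of $f$ and use
\[
\int_0^1(4y-2)(1-y)^2y^{l-1}\,dy=\frac{4(l-3)}{l(l+1)(l+2)(l+3)}
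\]
with $l=3j+1$. The result is
\[
c=4\pi\varrho^2\Big(-\frac1{12}+\sum_{j=1}^\infty \omega_jb_j^2\varrho^{6j}\Big),\qquad
\omega_j=\frac{(3j+1)(3j-2)}{(3j+2)(3j+3)(3j+4)}>0 .
\]
By monotone convergence, $c$ is positive for $\varrho$ close to $1$ provided
\begin{equation}\label{series}
\sum_{j=1}^\infty \omega_jb_j^2>\frac1{12}.
\end{equation}

The first two terms in \eqref{series} add up to $\frac{8}{945}+\frac{35}{2916}>\frac1{50}$. Now let $j\geq3$. The sequence $j^{1/3}b_j$ is increasing, because
\[
\Big(1-\frac1{3(j+1)}\Big)^3\geq\frac{j}{j+1}
\]
by Bernoulli's inequality. Since $b_3=40/81$ and $3^{2/3}b_3^2>1/2$, it follows that $b_j^2\geq\frac12j^{-2/3}$. Next, $\omega_j\geq1/(3j+18)$, since with $y=3j\geq9$ this inequality reduces to $8y^2-46y-60\geq0$. Finally, $j^{2/3}(j+6)\leq(j+3.6)^{5/3}$ by the weighted arithmetic--geometric mean inequality. Therefore
\[
\sum_{j=3}^\infty\omega_jb_j^2\geq\frac16\int_3^\infty(y+3.6)^{-5/3}\,dy=\frac{1}{4\,(6.6)^{2/3}}>\frac5{72},
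\]
where we used $(6.6)^2<(3.6)^3$. As $\frac1{50}+\frac5{72}>\frac1{12}$, inequality \eqref{series} is proved.
\end{proof}

Fix this map $f$ from now on, and fix $\delta\in(0,1/10]$ such that
\begin{equation}\label{strict}
\Psi[M_a]>\Psi[M_0]\qquad\text{whenever $0<|a|\leq\delta$.}
\end{equation}
For a map $v$ whose domain contains $\D$, let
\[
d(v)=\min_{\alpha\in\R}\|v-e^{i\alpha}z\|_{L^2(\D)} .
\]

Consider the ``semi-stiff'' class
\[
\cJ=\{v\in H^1(\D;\C):|v|=1\text{ a.e.\ on }\partial\D\}.
\]
We need two standard facts about it. First, the degree $\deg v=\pi^{-1}\int_\D\det\nabla v\,dx$ is an integer, and
\begin{equation}\label{degree}
\int_\D|\nabla v|^2\,dx=2\pi\deg v+4\int_\D|\overline\partial v|^2\,dx .
\end{equation}
Second, the holomorphic maps of degree $1$ in $\cJ$ are exactly the maps $e^{i\alpha}M_a$. See Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS14}, who used this family of maps to construct minimax critical points in the semi-stiff class when the potential is weak.

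\begin{proposition}[semi-stiff energy barrier]\label{semistiff}
For all sufficiently small $\eta>0$, every $v\in\cJ$ with $d(v)=\delta$ satisfies $J_\eta[v]>J_\eta[M_0]$.
\end{proposition}

\begin{proof}
We start by showing that
\begin{equation}\label{degone}
v\in\cJ,\quad d(v)\leq\delta,\quad\int_\D|\nabla v|^2\,dx\leq2\pi+\delta^2\qquad\Longrightarrow\qquad\deg v=1 .
\end{equation}
After multiplying $v$ by a unimodular constant, we may suppose $w=v-z$ has $\|w\|_2\leq\delta$. Green's formula and the condition $|v|=1$ on the circle give
\[
\|\nabla w\|_2^2=\|\nabla v\|_2^2+2\pi-2\Re\int_{\partial\D}v\overline z\,d\theta=\|\nabla v\|_2^2-2\pi+\int_{\partial\D}|w|^2\,d\theta .
\]
By the divergence theorem applied to $|w|^2x$, the last integral is at most
\[
2\|w\|_2^2+2\|w\|_2\|\nabla w\|_2\leq4\delta^2+\tfrac12\|\nabla w\|_2^2 .
\]
Thus $\|\nabla w\|_2^2\leq10\delta^2\leq1/10$. It follows that $4<\|\nabla v\|_2^2<4\pi$, and that $4\|\overline\partial v\|_2^2=4\|\overline\partial w\|_2^2\leq1/5$. Then $0<\deg v<2$ by \eqref{degree}, which proves \eqref{degone}.

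If the proposition fails, there are $\eta_k\downarrow0$ and $v_k\in\cJ$ with $d(v_k)=\delta$ and
\[
\int_\D|\nabla v_k|^2\,dx+\eta_k\Psi[v_k]\leq2\pi+\eta_k\Psi[M_0].
\]
For large $k$ the degree of $v_k$ is $1$ by \eqref{degone}, so that its Dirichlet integral is at least $2\pi$. Hence $\Psi[v_k]\leq\Psi[M_0]$. A subsequence converges to some $v$, weakly in $H^1(\D)$ and strongly in $L^4(\D)$ and $L^2(\partial\D)$. The limit belongs to $\cJ$ and has
\[
d(v)=\delta,\qquad\int_\D|\nabla v|^2\,dx\leq2\pi,\qquad\Psi[v]\leq\Psi[M_0].
\]
By \eqref{degone} and \eqref{degree} it is holomorphic of degree $1$, and so $v=e^{i\alpha}M_a$. Here $a\neq0$ because $d(v)>0$, and $\pi|a|=|\int_\D v\,dx|\leq\sqrt\pi\,d(v)$ by the mean value property. Thus $0<|a|\leq\delta$, contradicting \eqref{strict}.
\end{proof}

Fix a closed disk of radius greater than $1$ that is centered at the origin and contained in $\{|z|<1/\varrho\}$, and constants with $0<m_0\leq m\leq m_1$ on that disk. Then fix $\eta>0$ small enough that Proposition~\ref{semistiff} applies and
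\begin{equation}\label{eta}
\eta\,m_1\leq1/32 .
\end{equation}
The next lemma will locate the vortex.

\begin{lemma}\label{interior}
If $v\in H^1(\D;\C)$ has $d(v)\leq\delta$ and $|\Delta v|\leq1/8$, then for some $\alpha$,
\[
|v(z)-e^{i\alpha}z|<1/8\qquad\text{when $|z|\leq1/2$.}
\]
In particular, $v$ has winding number $1$ on the circle $|z|=1/2$, and $|v|<1/2$ when $|z|\leq1/e$.
\end{lemma}

\begin{proof}
Let $w=v-e^{i\alpha}z$ with $\|w\|_2\leq\delta$. The mean value of $w$ over a disk of radius $1/2$ in $\D$ has modulus at most $2\delta/\sqrt\pi<0.113$. It differs from the value at the center by at most $\frac1{32}\|\Delta w\|_\infty<0.004$.
\end{proof}

\section{\bf Gears and the energy well}\label{gears}

We now replace the constraint $|v|=1$ on $\partial\D$ by a modification of the domain. Write $z=e^{t+i\theta}$, so that $\D$ corresponds to $t<0$. The Dirichlet integral keeps its form in the coordinates $(t,\theta)$.

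Let $N$ be a large integer, and put
\[
\ell=N^{-3},\qquad\theta_j=2\pi j/N\quad(j=1,\dots,N).
\]
The \emph{gear} $D_N$ is the union of $\D$ with the $N$ \emph{teeth}
\[
\{0\leq t<2/N,\ |\theta-\theta_j|<b(t)\}.
\]
The profile $b$ is continuous, with $0<b\leq1/N$ on $[0,2/N)$ and $b(2/N)=0$. We require that
\begin{itemize}
\item $b$ decreases on $[0,\ell]$ from $b(0)=\ell$ to a value $b(\ell)>\ell/2$;
\item $b(t)\geq t/2$ for $0\leq t\leq1/N$.
\end{itemize}
By rounding the tip of the tooth and letting its base flare tangentially onto the unit circle, we choose $b$ so that $D_N$ is a smooth Jordan domain. For large $N$, the map $f$ is univalent near $\overline{D_N}$ and $m_0\leq m\leq m_1$ on $D_N$.

The arc $\{t=0,\ |\theta-\theta_j|<\ell\}$ is the \emph{mouth} of the tooth, the portion with $0<t<\ell$ is its \emph{neck}, and the trapezoid
\[
T_j=\{1/2N<t<1/N,\ |\theta-\theta_j|<t/2\}
\]
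is its \emph{reservoir}.

Although the mouths have total length only $2N^{-2}$, they are enough to tie the boundary values on $\partial\D$ to the values in the reservoirs. In the next lemma, integrals and means are taken with respect to $dt\,d\theta$, and $C$ does not depend on $N$.

\begin{lemma}\label{coupling}
Every real $\psi\in H^1(D_N)$ satisfies
\[
\Big|\frac1{2\pi}\int_{\partial\D}\psi\,d\theta-\frac1N\sum_{j=1}^N\psi_{T_j}\Big|\leq C\,\frac{\log N}{\sqrt N}\,\|\nabla\psi\|_{L^2(D_N)},
\]
where $\psi_A$ denotes the mean of $\psi$ over $A$.
\end{lemma}

\begin{proof}
Let $S_j=\{-1/N<t<0,\ |\theta-\theta_j|<\pi/N\}$, and let $\gamma_j$ be the $L^2$ norm of $\nabla\psi$ over the union of $S_j$ and the $j$th tooth. Write $\lambda S_j$ and $\lambda T_j$ for the dilates about the point $(0,\theta_j)$. When $\lambda\leq1$ these sets lie in that union. The Poincar\'e inequality, which is scale invariant in this form in two dimensions, gives
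\[
|\psi_{\lambda S_j}-\psi_{(\lambda/2)S_j}|+|\psi_{\lambda T_j}-\psi_{(\lambda/2)T_j}|\leq C\gamma_j .
\]
Starting from $\lambda=1$, we reach a value $\lambda\in[N\ell/16,N\ell/8)$ after $O(\log N)$ halvings. Then $\lambda S_j$ and $\lambda T_j$ both lie in the rectangle $\{|t|<\ell,\ |\theta-\theta_j|<\ell/2\}\subset D_N$, and each occupies at least a fixed fraction of it. One more application of the Poincar\'e inequality yields $|\psi_{S_j}-\psi_{T_j}|\leq C\gamma_j\log N$. Now average over $j$, noting that $\sum_j\gamma_j\leq\sqrt N\,\|\nabla\psi\|_2$, and use
\[
\Big|\int_{\partial\D}\psi\,d\theta-\frac{2\pi}N\sum_j\psi_{S_j}\Big|\leq\int_{\{-1/N<t<0\}}|\partial_t\psi|\,dt\,d\theta\leq\sqrt{2\pi/N}\,\|\nabla\psi\|_2 . \qedhere
\]
\end{proof}

Consider a sequence of energies
\[
\cE[v]=\int_{D_N}\big(|\nabla v|^2+P(z,|v|^2)\big)dx
\]
along which $N\to\infty$. Each potential $P(z,s)$ is measurable in $z$ and $C^1$ in $s\geq0$, with $P$ and $\partial_sP$ bounded when $s$ is bounded. Assume that
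\begin{itemize}
\item[(P1)] $P$ is nondecreasing in $s$ for $s\geq1$;
\item[(P2)] $P\to\eta(1-s)^2m$ and $\partial_sP\to-2\eta(1-s)m$, uniformly on $\D\times[0,1]$;
\item[(P3)] on the teeth, $P\geq0$ and $P(z,1)=0$;
\item[(P4)] on the reservoirs, $P\geq c_0N^2(1-s)^2$ for $s\in[0,1]$, with a fixed $c_0>0$.
\end{itemize}
Define
\[
e_0=\min\{\cE[v]:|v|\leq1,\ d(v)\leq\delta\},\qquad
e_1=\min\{\cE[v]:|v|\leq1,\ d(v)=\delta\},
\]
where $v\in H^1(D_N;\C)$. The minima exist by the direct method. We compare them by passing to the limit, in the manner of Kohn and Sternberg \cite{KS89}.

\begin{proposition}[energy well]\label{well}
Far enough along the sequence, one has $e_0<e_1$, and $|\partial_sP|\leq1/8$ on $\D\times[0,1]$.
\end{proposition}

\begin{proof}
The derivative bound follows from (P2) and \eqref{eta}.

Take the trial function that equals $z$ in $\D$ and $e^{i\theta}$ on the teeth. On the teeth it has no potential energy, and Dirichlet integral at most $4/N$. Hence
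\[
e_0\leq J_\eta[M_0]+o(1).
\]

Suppose $e_1=e_0$ along a subsequence, and let $v_N$ be minimizers for $e_1$. By (P2) and (P3), their Dirichlet integrals over $D_N$ are bounded, and so are their potential energies on the teeth. Passing to a further subsequence, we may assume $v_N\to v$ weakly in $H^1(\D)$, and strongly in $L^4(\D)$ and $L^2(\partial\D)$. Then $|v|\leq1$, and
\begin{equation}\label{limit}
d(v)=\delta,\qquad J_\eta[v]\leq J_\eta[M_0].
\end{equation}

Put $\psi=1-|v_N|^2\geq0$, so that $|\nabla\psi|\leq2|\nabla v_N|$. Condition (P4) implies that $\sum_j\int_{T_j}\psi^2\leq CN^{-2}$. Each reservoir has area comparable to $N^{-2}$, and so Cauchy--Schwarz gives
\[
\frac1N\sum_j\psi_{T_j}\leq\Big(CN\sum_j\int_{T_j}\psi^2\Big)^{\!1/2}\leq CN^{-1/2}.
\]
Lemma~\ref{coupling} now shows $\int_{\partial\D}(1-|v_N|^2)\,d\theta\to0$. Therefore $v\in\cJ$, and \eqref{limit} contradicts Proposition~\ref{semistiff}.
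\end{proof}

The restriction $|v|\leq1$ is harmless. Let $\Pi:\C\to\overline\D$ be the nearest point projection. It is $1$-Lipschitz, and so replacing a map $w$ by $\Pi\circ w$ increases neither its Dirichlet integral nor its $L^2$ distance from any map with values in $\overline\D$. By (P1), it does not increase the potential energy either. We refer to this observation as \emph{truncation}.

\section{\bf Barrier argument}\label{barriersection}

In Theorem~\ref{planar} the same potential must be strong on the teeth and weak on the body of the gear. For that to happen, the modulus in the body has to stay below the range in which the potential drops steeply. The narrow necks ensure it, much as they separate the two phases in Matano's dumbbell \cite{M79}.

\begin{lemma}[barrier]\label{barrier}
The following holds for all large $N$. Let $q$ be a real measurable function with $|q|\leq1/8$ on $\D$ and $|q|\leq N^5/8$ on the teeth. Suppose $v\in H^1(D_N;\C)$ satisfies $|v|\leq1$, $d(v)\leq\delta$, and
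\begin{equation}\label{weak}
\int_{D_N}\big(\nabla v\cdot\nabla\overline\xi+qv\overline\xi\big)dx=0
\end{equation}
for all $\xi\in H^1(D_N;\C)$ that vanish where $t\geq\ell$. Then
\[
|v|^2\leq1-\frac1{4N}\qquad\text{in $\D$.}
\]
\end{lemma}

\begin{proof}
Let $A$ be the part of $D_N$ where $-1<t<\ell$. It consists of the collar $\{-1<t<0\}$, the mouths and the necks. Let $Q=1/4$ on the collar and $Q=N^5/2$ on the necks. By a \emph{test function} we mean a bounded, nonnegative $\phi\in H^1(A)$ that vanishes at $t=-1$ and $t=\ell$, extended by zero to $D_N$. Taking $\xi=\phi v$ in \eqref{weak}, we find that $s=|v|^2$ satisfies
\begin{equation}\label{sub}
\int_A\nabla s\cdot\nabla\phi\,dt\,d\theta\leq2\int_A|q|e^{2t}\phi\,dt\,d\theta\leq\int_AQ\phi\,dt\,d\theta .
\end{equation}
We will construct a function that satisfies the opposite inequality.

Let $G(w)=\log|w+\sqrt{w^2+1}|$ be the Green function of $\C\setminus[-i,i]$ with pole at infinity. It is positive and harmonic off the segment $[-i,i]$, vanishes on the segment, and is symmetric in both coordinate axes. Also $G(w)\leq\log(2|w|+1)$, and the normal derivative of $G$ at $iy$, for $|y|<1$, equals $(1-y^2)^{-1/2}$ on either side. Define
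\[
V(t,\theta)=G\Big(\frac{1}{\sigma}\sinh\frac{N(t+i\theta)}2\Big),\qquad\sigma=\sin\frac{N\ell}2 .
\]
This function has period $2\pi/N$ in $\theta$ and is even in $t$. The argument of $G$ lies in $[-i,i]$ exactly on the closed mouths. Hence $V$ vanishes on the mouths and is positive and harmonic elsewhere, with
\begin{equation}\label{Vbound}
V\leq\frac{N|t|}2+\log\frac3\sigma .
\end{equation}
Its gradient has inverse square root singularities at the endpoints of the mouths, and so $V$ belongs to $H^1$ on the collar. On the circle $t=0$ we have $\partial_tV=0$ between the mouths, by evenness, while on the mouths
\begin{equation}\label{Vflux}
-\partial_tV(0^-,\theta)=\frac N2\,\frac{|\cos(N\theta/2)|}{\sqrt{\sigma^2-\sin^2(N\theta/2)}}\geq\frac N{2\sigma}\geq\frac1\ell=N^3 .
\end{equation}

Now put
\[
B=1-\frac1{4N}+
\begin{cases}
-\dfrac{V}{2N}-\dfrac{t^2}8, & -1<t\leq0,\\[2ex]
\dfrac{N^2}2\Big(t-\dfrac{t^2}{2\ell}\Big), & 0<t<\ell .
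\end{cases}
\]
Then $B$ is continuous across the mouths, belongs to $H^1(A)$, and satisfies $-\Delta B=Q$ in the collar and in the necks. For a smooth test function $\phi$, Green's formula and \eqref{Vflux} give
\[
\int_{\text{collar}}\nabla B\cdot\nabla\phi\,dt\,d\theta\geq\int_{\text{collar}}Q\phi\,dt\,d\theta+\frac{N^2}2\int_{\text{mouths}}\phi\,d\theta .
\]
Since the profile $b$ decreases on $[0,\ell]$, each line $\theta=\text{const}$ that meets a neck does so in an interval beginning at $t=0$. Integrate by parts along these intervals. The term at the upper endpoint is nonnegative, because $\partial_tB\geq0$ in the neck, and so
\[
\int_{\text{necks}}\nabla B\cdot\nabla\phi\,dt\,d\theta\geq\int_{\text{necks}}Q\phi\,dt\,d\theta-\frac{N^2}2\int_{\text{mouths}}\phi\,d\theta .
\]
Add the last two inequalities, extend to all test functions by density, and subtract from \eqref{sub}. We obtain
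\begin{equation}\label{compare}
\int_A\nabla(s-B)\cdot\nabla\phi\,dt\,d\theta\leq0 .
\end{equation}

At $t=\ell$ we have $B=1\geq s$. At $t=-1$ we have $B\geq5/8-O(N^{-1}\log N)$ by \eqref{Vbound}. On the other hand $|\Delta v|\leq1/8$ in $\D$, so that Lemma~\ref{interior} gives $s<1/4$ wherever $t\leq-1$. Thus $\phi=(s-B)_+$ is a test function when $N$ is large, and \eqref{compare} shows that it vanishes. Hence $s\leq B\leq1-1/(4N)$ in the collar, and $s<1/4$ in the rest of $\D$.
\end{proof}

\section{\bf Proof of Theorem~\ref{planar}}\label{planarproof}

Dilating the domain multiplies the potential by a constant, and so it suffices to prove the theorem for
\[
F(s)=\eta F_p(s)=\eta(1-s)^2+H(s),\qquad H(s)=\eta p\,(1-s^p)^2 .
\]
Let $N=\lfloor\sqrt p\rfloor$ and $\tau=1/(8N)$.

\subsection*{Step 1. A modified potential}
Take a continuous function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1-\tau]$ and $0$ on $[1-\tau/2,\infty)$, and define
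\[
\widetilde F(s)=\eta(1-s)^2+\int_0^s\chi(y)H'(y)\,dy .
\]
Then
\begin{equation}\label{agree}
F=\widetilde F+\eta p\qquad\text{on $[0,1-\tau]$,}
\end{equation}
and
\[
|\chi H'|\leq2\eta p^2(1-\tau/2)^{p-1}\leq2\eta p^2e^{-(p-1)/(16N)}\to0\qquad\text{as $p\to\infty$.}
\]
On the gear $D_N$, let $P(z,s)$ equal $\widetilde F(s)m(z)$ in $\D$ and $F(s)m(z)$ on the teeth. Properties (P1)--(P3) hold as $p\to\infty$. So does (P4), because $H(s)\geq\eta N^2(1-s)^2$ for $s\in[0,1]$. Further, \eqref{eta} implies that on the teeth
\begin{equation}\label{force}
|\partial_sP|\leq\eta m_1(2+2p^2)\leq(N+1)^4/8\leq N^5/8,\qquad s\in[0,1],
\end{equation}
when $p$ is large.

Choose $p_0$ so that \eqref{force}, Proposition~\ref{well} and Lemma~\ref{barrier} apply for all $p\geq p_0$. Fix such a $p$. In particular, $e_0<e_1$.

\subsection*{Step 2. The domain}
Let $f_k=f+c_k$ for $k=1,\dots,n$, with the constants $c_k$ chosen so that the smooth Jordan domains $\Omega_k=f_k(D_N)$ have disjoint closures. Call $f_k(\D)$ the \emph{body} of $\Omega_k$, and let $K_k=f_k(\{|z|\leq1/2\})$. Join each $\Omega_k$ to the next one by a thin corridor, attached at tips of teeth (where $t>1/N$), in such a way that the union $\Omega$ is a smooth Jordan domain. The total area of the corridors can be made as small as we like. Define
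\[
\widetilde E[u]=\int_\Omega|\nabla u|^2\,dx+\int_{\text{bodies}}\widetilde F(|u|^2)\,dx+\int_{\Omega\setminus\text{bodies}}F(|u|^2)\,dx .
\]

Given the signs $d_k$ and a map $u$ on $\Omega$, put $v_k=u\circ f_k$ if $d_k=1$, and $v_k=\overline u\circ f_k$ if $d_k=-1$. By conformal invariance, the contribution of $\Omega_k$ to $\widetilde E[u]$ is $\cE[v_k]$. Let $u$ minimize $\widetilde E$ subject to
\[
|u|\leq1\qquad\text{and}\qquad d(v_k)\leq\delta\quad\text{for all $k$.}
\]

To obtain a competitor, transplant a minimizer for $e_0$, or its complex conjugate, to each $\Omega_k$. Extend the result to a map in $H^1(\R^2;\C)$ and truncate it. This map does not depend on the corridors, and so its energy in the corridors is less than $e_1-e_0$ once their area is small enough. We fix corridors for which this is true for all $2^n$ choices of signs. Then
\[
\widetilde E[u]<(n-1)e_0+e_1 .
\]
If $d(v_k)$ were equal to $\delta$ for some $k$, then $\Omega_k$ would contribute at least $e_1$ to the energy, each of the other gears at least $e_0$, and the corridors at least $0$. Therefore $d(v_k)<\delta$ for every $k$. By truncation, $u$ is a local minimizer of $\widetilde E$ among all maps in $H^1(\Omega;\C)$, with respect to the $L^2$ distance.

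\subsection*{Step 3. Removing the modification}
The Euler--Lagrange equation for $\widetilde E$ shows that each $v_k$ satisfies \eqref{weak} with $q=\partial_sP(z,|v_k|^2)$. The required bounds on $q$ come from Proposition~\ref{well} and \eqref{force}. Lemma~\ref{interior} shows that $u$ has winding number $d_k$ on $\partial K_k$, and Lemma~\ref{barrier} shows that
\begin{equation}\label{below}
|u|^2\leq1-2\tau\qquad\text{in the bodies.}
\end{equation}
In view of \eqref{agree}, $u$ is a weak solution of the original problem \eqref{GL}.

\subsection*{Step 4. Stability}
By \eqref{agree} and \eqref{below}, the energies $E$ and $\widetilde E$ differ by a constant on maps that are uniformly close to $u$. Hence $E[w]\geq E[u]$ whenever $\|w-u\|_\infty$ is small. We pass from $L^\infty$ to $L^2$ by an argument in the style of Brezis and Nirenberg \cite{BN93}.

Given $r>0$, let $w$ minimize $E$ subject to $\|w-u\|_2\leq r$. By truncation we may assume $|w|\leq1$. For some Lagrange multiplier $\mu\geq0$,
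\[
-\Delta w+F'(|w|^2)w+\mu(w-u)=0,
\]
with the Neumann boundary condition. Subtracting the equation for $u$, we see that $\zeta=w-u$ satisfies
\[
(1+\mu-\Delta)\zeta=h,\qquad|h|\leq C|\zeta|,
\]
where $C$ depends only on $F$. The resolvent $(1+\mu-\Delta)^{-1}$ of the Neumann Laplacian has a positive kernel, which decreases as $\mu$ increases. Thus $|\zeta|\leq C(1-\Delta)^{-1}|\zeta|$ pointwise. Since $(1-\Delta)^{-1}$ maps $L^2(\Omega)$ boundedly into $H^2(\Omega)\subset L^\infty(\Omega)$, we conclude that $\|\zeta\|_\infty\leq C'r$, with $C'$ independent of $r$. Hence $E[w]\geq E[u]$ when $r$ is small. That is, $u$ minimizes $E$ on an $L^2$ neighborhood of itself, and so it is stable. \qed

\section{\bf Proof of Corollary~\ref{local}}

Dilate $\Omega_0$ and $U$ by the factor $1/(\varepsilon\sqrt\eta)$, which changes the potential from $\varepsilon^{-2}F_p$ to $F=\eta F_p$. When $\varepsilon$ is small, the dilated set $U\setminus\overline{\Omega_0}$ contains the closure of a translate $\Omega_1$ of $f(D_N)$, in a component that borders on an arc of $\partial\Omega_0\cap U$. Join the tip of a tooth of $\Omega_1$ to that arc by a thin corridor in $U$, forming a smooth Jordan domain $\Omega$.

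Now repeat Steps 2--4 of Section~\ref{planarproof} with $n=1$, taking the competitor to be identically $1$ on $\Omega_0$. The set $\Omega_0$ contributes nothing to the energy of the competitor, and a nonnegative amount to the energy of every other map. The argument is therefore unchanged, and gives a stable solution with winding number $1$ on $\partial K_1$. Undoing the dilation completes the proof. \qed

\section{\bf Proof of Theorem~\ref{flat}}

The closed unit disk and the closures of the $N$ reservoirs are pairwise disjoint closed Jordan regions, and so their union has connected complement. By Runge's theorem there is a polynomial $h_N$ with
\[
|h_N|\leq1/N\quad\text{on $\overline\D$},\qquad|h_N-\log N|\leq1\quad\text{on the reservoirs.}
\]
The potentials
\[
P(z,s)=\eta(1-s)^2\,\big|f'(z)e^{h_N(z)}\big|^2,\qquad z\in D_N,
\]
satisfy (P1)--(P4), with $c_0=\eta m_0e^{-2}$. Fix $N$ large enough that Proposition~\ref{well} applies, and let $v$ be a minimizer for $e_0$. Then $d(v)<\delta$, because $e_0<e_1$. By truncation, $v$ is an $L^2$ local minimizer of $\cE$ among all maps in $H^1(D_N;\C)$. Its Euler--Lagrange equation gives $|\Delta v|\leq1/8$ in $\D$, and so $v$ has winding number $1$ on the circle $|z|=1/2$ by Lemma~\ref{interior}.

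Let $g_N$ be a primitive of $\sqrt{2\eta}\,f'e^{h_N}$. Then $g_N'$ does not vanish on $\overline{D_N}$, and
\[
\cE[v]=\int_{D_N}\Big(|\nabla v|^2+\frac12(1-|v|^2)^2\,|g_N'|^2\Big)dx .
\]
A Riemann map $\varphi:\D\to D_N$ extends to a diffeomorphism of the closures, since $D_N$ is a smooth Jordan domain. The theorem follows with $g=g_N\circ\varphi$ and $u=v\circ\varphi$. \qed

\end{document}
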